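# A short proof of the minimax rates for log-concave score estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis, Feng, Reeve, Xu and Samworth determined, up to logarithmic factors, the minimax rates for estimating the score of a log-concave density under a tail condition and under a Hölder condition. We give a short, elementary proof of their upper and lower bounds, for all parameter values and with adaptation. Our estimator is a log-ratio of counts in adjacent bins. It satisfies one error bound at every point and every bandwidth, and integrating this bound over the levels of the score gives both rates. One family of densities gives all the lower bounds. The proof also removes two logarithmic factors from the Hölder upper bound.

## 1. The theorem

Let $f$ be a continuous log-concave density on $\mathbb R$, with law $P$ and distribution function $F$, and let $S=\{f>0\}$. The score $\psi$ is a nonincreasing version of $(\log f)'$ on $S$, extended by $+\infty$ to the left of $S$ and by $-\infty$ to the right. Integrals against $f$ are taken over $S$. Write $i(f)=\int\psi^2f$.

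We observe $X_1,\dots,X_n$ i.i.d. from $P$, with empirical law $P_n$. An estimator $\hat\psi$ has loss $\int(\hat\psi-\psi)^2f$. For a class $\mathcal G$ of densities, $\mathcal M_n(\mathcal G)$ is the minimax expected loss and $\mathcal M_n(\delta,\mathcal G)$ is the minimax $(1-\delta)$-quantile of the loss.

Let $\gamma\in(0,1]$, $\beta\in[1,2]$, $L>0$ and $r\in(0,\infty]$. The two classes of [1] consist of the densities $f$ as above with $i(f)\le r$ and, respectively,

$$
\begin{aligned}
\mathcal J=\mathcal J_{\gamma,L,r}:&\quad |\psi(x)|\le L\min\{F(x),1-F(x)\}^{-(1-\gamma)/2} &&(x\in S),\\
\mathcal F=\mathcal F_{\beta,L,r}:&\quad |\psi(x)-\psi(y)|\le L|x-y|^{\beta-1} &&(x,y\in\mathbb R).
\end{aligned}
$$

To treat them together, define $R$, $p\in(0,1]$ and $\alpha$ as follows.

| Class | $R$ | $p$ | $\alpha$ |
|---|---|---|---|
| $\mathcal J$ | $r\wedge L^2$ | $(R/L^2)^{1/\gamma}$ | $\gamma\wedge\frac13$ |
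| $\mathcal F$ | $r\wedge L^{2/\beta}$ | $R/L^{2/\beta}$ | $\frac{\beta}{2\beta+1}$ |

Put $\varepsilon=n^{-1}\log(n^2/\delta)$ and $\log_+=1\vee\log$. Let $\Phi(\tau)=1\wedge\tau^\alpha$, except that $\Phi(\tau)=1\wedge\{\tau^{1/3}\log_+(1/\tau)\}$ for $\mathcal J$ with $\gamma=1/3$. Our implied constants depend only on $\gamma$ for $\mathcal J$, and are universal for $\mathcal F$.

**Theorem.** *Let $\mathcal G$ be $\mathcal J$ or $\mathcal F$.*

*(a) For $n\ge3$ and $\delta\in(0,1)$ there is an estimator, depending only on the data and $\delta$, such that for every $f\in\mathcal G$, with probability at least $1-\delta$,*

$$\int(\hat\psi-\psi)^2f\lesssim R\,\Phi(\varepsilon/p).$$

*(b) For $n\ge3$, we have $\mathcal M_n(\mathcal G)\lesssim R\,\Phi\big(\frac{\log n}{np}\big)$.*

*(c) For $n\ge1$ and $\delta\in(0,1/4]$, we have $\mathcal M_n(\mathcal G)\gtrsim R\min\{1,(np)^{-\alpha}\}$ and*

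$$
\begin{aligned}
\mathcal M_n(\delta,\mathcal J)&\gtrsim R\min\Big\{1,\Big(\frac{\log(1/\delta)}{np}\Big)^{\alpha}\Big\},\\
\mathcal M_n(\delta,\mathcal F)&\gtrsim R\min\Big\{1,(np)^{-\alpha}+\Big(\frac{\log(1/\delta)}{np}\Big)^{\beta/(\beta+2)}\Big\}.
\end{aligned}
$$

### Previous results

The best previous results, and the only previous proof I know of, are those of Lewis, Feng, Reeve, Xu and Samworth [1, Sections 2.2–2.3]. They prove (c). For a multiscale kernel estimator they prove (a), with $\Phi(\varepsilon/p)$ replaced by the minimum of $1$ and

$$
\begin{aligned}
&(\varepsilon/p)^\alpha\log_+^{\mathbf 1\{\gamma=1/3\}}(1/\varepsilon)&&\text{for }\mathcal J,\\
&(\varepsilon/p)^\alpha\log_+^{\frac{\beta-1}{2\beta+1}}(1/p)+(\varepsilon/p)\log_+^{3-2/\beta}(1/\varepsilon)&&\text{for }\mathcal F.
\end{aligned}
$$

They bound the risk by a multiple of $R\min\{1,(np)^{-\alpha}\log^cn\}$, where $c=\alpha+\mathbf 1\{\gamma=1/3\}$ for $\mathcal J$ and $c=\alpha(4-2/\beta)$ for $\mathcal F$. The theorem implies all these bounds. As in [1], a logarithmic gap remains between the upper and lower bounds.

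### What is new

The upper-bound proof in [1] takes the ratio of confidence bands for a smoothed density and its derivative. The resulting error bound holds only for admissible bandwidths. To integrate it, the authors use the concavity of $f\circ F^{-1}$ to cut the line into dyadic quantile cells on which $f$ is nearly constant. They check admissibility and run a packing argument in each cell, then treat three ranges of cells separately for each class. Their lower bounds use three constructions and the minimax quantile theory of [2].

Three observations replace these steps.

1. A log-ratio of bin counts satisfies an error bound with no restriction on the point or the bandwidth (Lemma 2).
2. If the loss is sliced by the level of the score, each slice is bounded by an ordinary bias–variance trade-off (Lemma 3). No partition or packing is needed.
3. One staircase family, with adjustable tail mass and a normalising constant common to all its members, gives every lower bound (Lemma 5).

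Sections 2–5 are the complete proof. An appendix, not needed for the theorem, shows that the kernel estimator of [1] also satisfies (a). This recovers the attainment statement of [1] for their own estimator.

Several ideas are borrowed. Optimising one-sided confidence limits over bandwidths and shrinking towards zero follows [1], and multiscale bands under shape constraints appear earlier in [3, 4]. Square roots of interval counts are compared in [5] for location estimation. Working with level sets is familiar from isotonic estimation [6]. The plateau and staircase in Section 5 are adapted from [1].

## 2. The estimator

In Sections 2–4 assume $n\ge3$, and put $\eta=3\sqrt\varepsilon$. The first lemma is a standard relative deviation bound of Vapnik–Chervonenkis type.

**Lemma 1.** *With probability at least $1-\delta$, every interval $I$ satisfies $|\sqrt{P_n(I)}-\sqrt{P(I)}|\le\eta$.*

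*Proof.* Fix $I$ with $v=P(I)>0$, and let $u=P_n(I)$. For $y>0$ and $\theta=\frac12\log(y/v)$,

$$\mathbb E e^{n\theta(u-y)}\le\exp\{nv(e^\theta-1)+ny(e^{-\theta}-1)\}=e^{-n(\sqrt y-\sqrt v)^2}.$$

Markov's inequality with $\sqrt y=\sqrt v\pm t$ gives $\Pr(|\sqrt u-\sqrt v|>t)\le2e^{-nt^2}$. (The lower tail is empty if $\sqrt v\le t$.)

Split $\mathbb R$ into $n$ intervals of mass $1/n$. Apply this bound with $t=\sqrt{2\varepsilon}$ to the $n(n+1)/2$ unions of consecutive pieces. The total failure probability is at most $n(n+1)\delta^2/n^4\le\delta$. Every interval lies between two such unions, the inner one possibly empty, whose masses differ by at most $2/n\le\varepsilon$. Its deviation is therefore at most $\sqrt{2\varepsilon}+\sqrt\varepsilon\le\eta$. ∎

Define

$$
\ell(x)=\sup_{h>0}\ \frac2h\log\left(1\vee\frac{\sqrt{P_n(x+h,x+2h]}-\eta}{\sqrt{P_n(x,x+h]}+\eta}\right).
$$

This is finite because the bins are empty for small $h$. It is jointly measurable in $x$ and the data because, by right-continuity, rational $h$ suffice. Let $\check\ell$ be the same function computed from $-X_1,\dots,-X_n$. Our estimator is

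$$\hat\psi(x)=\ell(x)-\check\ell(-x).$$

The two terms estimate the positive and negative parts $\psi_+$ and $\psi_-$.

**Lemma 2.** *On the event of Lemma 1, for all $x\in S$ and $t>0$,*

$$
0\le\ell(x)\le\psi_+(x),\qquad \ell(x)\ge\psi(x+t)-K\sqrt{\frac{\varepsilon}{f(x)t^3}},\tag{1}
$$

*where $K=68$.*

*Proof.* Let $I=(x,x+h]$. Integrating $f(y+h)=f(y)\exp\int_y^{y+h}\psi$ over $y\in I\cap S$ gives

$$e^{h\psi(x+2h)}P(I)\le P(I+h)\le e^{h\psi(x)}P(I).\tag{2}$$

The ratio in the definition of $\ell$ is at most $\sqrt{P(I+h)/P(I)}\le e^{h\psi(x)/2}$. This proves the first claim.

For the second, take $h=t/2$. We may suppose that $\lambda:=\psi(x+t)-\ell(x)>0$. By (2), Lemma 1 and the definition of $\ell$,

$$e^{h\psi(x+t)/2}\sqrt{P(I)}-2\eta\le e^{h\ell(x)/2}\big(\sqrt{P(I)}+2\eta\big).$$

Dividing by $e^{h\ell(x)/2}\ge1$ gives $(e^{h\lambda/2}-1)\sqrt{P(I)}\le4\eta$. Since $\psi(x+t)>0$, the density increases on $I$, so $P(I)\ge hf(x)$. Hence $\lambda\le8\eta/\sqrt{f(x)h^3}$, and $24\sqrt8<68$. ∎

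From here on we use only (1), with $K$ a universal constant. By (1) and its mirror image, the loss equals $\int(\psi_+-\ell)^2f$ plus the corresponding term for the reflected density. In particular, the loss is at most $i(f)$. Both classes are closed under reflection, so it suffices to bound $\int(\psi_+-\ell)^2f$.

## 3. Slicing by the level of the score

For $s>0$ define

$$A_s=\{x\in S:\psi(x)>s\},\qquad m(s)=\int_{A_s}\psi f,\qquad D(s)=\int_{A_s}(s-\ell)_+f.$$

If $A_s$ is nonempty, it is an interval starting at $\inf S$ on which $f$ increases from $0$. Its right endpoint $x_s$ is finite because $f$ is integrable. Since $\psi f=f'$,

$$m(s)=\sup_{A_s}f.\tag{3}$$

Let $\omega(t)=\sup_{x\in S}\{\psi(x)-\psi(x+t)\}$.

**Lemma 3.** *If (1) holds, then $\int(\psi_+-\ell)^2f=2\int_0^\infty D(s)\,ds$. Moreover, $D(s)\le m(s)$, and for every $t>0$,*

$$D(s)\le t\,m(s)\min\{s,\omega(t)\}+3K\sqrt{\varepsilon m(s)/t}.\tag{4}$$

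*Proof.* The identity follows from $(\psi_+-\ell)^2=2\int_0^{\psi_+}(s-\ell)_+\,ds$ and Tonelli's theorem. On $A_s$ we have $(s-\ell)_+\le s\le\psi$, so $D(s)\le m(s)$.

For (4), assume $A_s\ne\emptyset$, write $m=m(s)$, and let $x\in A_s$. If $x<x_s-t$, apply (1) with the step increasing to $x_s-x$. By (3),

$$(s-\ell(x))_+f(x)\le K\sqrt{\varepsilon m}\,(x_s-x)^{-3/2}.$$

These points contribute at most $2K\sqrt{\varepsilon m/t}$ to $D(s)$.

The rest of $A_s$ has length at most $t$. There the integrand is at most $sm$. By (1) and (3), it is also at most $(\psi-\ell)f\le\omega(t)m+K\sqrt{\varepsilon m/t^3}$. ∎

## 4. Upper bounds

Multiplying the data by $a>0$ divides scores by $a$, and divides losses, $r$ and $R$ by $a^2$. It changes $L$ to $L/a$ for $\mathcal J$ and to $L/a^\beta$ for $\mathcal F$. It preserves $p$ and property (1). In this section and the next we may therefore assume

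$$R=p,\qquad\text{so that}\quad L=p^{(1-\gamma)/2}\ \text{ for }\mathcal J,\qquad L=1\ \text{ for }\mathcal F.\tag{5}$$

Set $q=2/(1-\gamma)$ for $\mathcal J$ with $\gamma<1$, and $q=4$ in all other cases. Thus $q>2$.

**Lemma 4.** *In both classes, $i(f)\lesssim p$ and $m(s)\lesssim p\min\{s^{-1},s^{1-q}\}$.*

*Proof.* Since $m(s)\le i(f)/s$, it suffices to prove that $i(f)\lesssim p$ and that $m(s)\lesssim ps^{1-q}$ for $s\ge2$.

*Class $\mathcal J$.* For $X\sim P$, the variable $U=\min\{F(X),1-F(X)\}$ is uniform on $(0,1/2)$, and $|\psi(X)|\le(p/U)^{(1-\gamma)/2}$. Thus $i(f)\le r\wedge(2L^2/\gamma)\lesssim p$. If $\gamma=1$, then $m(s)=0$ for $s\ge1$. Otherwise,

$$m(s)\le2\int_0^{ps^{-q}}(p/u)^{1/q}\,du\le4ps^{1-q}.$$

*Class $\mathcal F$.* The score falls by at most $1$ on a unit interval. If $\psi(x)>0$, then $f\ge f(x)/e$ on $[x,x+1]$, so $f(x)\le e$. If $\psi(x)>s+1$, then $x+1\in A_s$ and $f(x)\le e^{-s}f(x+1)$. By (3),

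$$m(s)\le e,\qquad m(s+1)\le e^{-s}m(s).$$

Hence $\int\psi_+^2f=\int_0^\infty m\le2e$. By reflection, $i(f)\le r\wedge4e\lesssim p$. For $s\ge2$ we get $m(s)\le e^{1-s}m(s-1)\le e^{1-s}i(f)\lesssim ps^{-3}$. ∎

**Proof of (a).** Work on the event of Lemma 1. The loss is at most $i(f)\lesssim p$, so we may assume $\tau:=\varepsilon/p\le1$. We bound $\int_0^\infty D$. Levels with $m(s)=0$ contribute nothing.

For $\mathcal F$ we have $\omega(t)\le t^{\beta-1}$. Taking $t=(\varepsilon/m(s))^{1/(2\beta+1)}$ in (4) gives

$$D(s)\lesssim\varepsilon^\alpha m(s)^{1-\alpha}\lesssim p\tau^\alpha\min\{s^{-1},s^{-3}\}^{1-\alpha}.$$

Since $3/5\le1-\alpha\le2/3$, this integrates to $O(p\tau^\alpha)$.

For $\mathcal J$, taking $t=(\varepsilon/(s^2m(s)))^{1/3}$ in (4) gives $D(s)\lesssim(\varepsilon s\,m(s)^2)^{1/3}$. Use this for $s\le s_*:=\tau^{-1/q}$, and use $D\le m$ for larger $s$:

$$\frac1p\int_0^\infty D\lesssim\tau^{1/3}\int_0^1s^{-1/3}\,ds+\tau^{1/3}\int_1^{s_*}s^{1-2q/3}\,ds+\int_{s_*}^\infty s^{1-q}\,ds.$$

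If $q=3$, that is $\gamma=1/3$, the right side is $O(\tau^{1/3}\log_+(1/\tau))$. Otherwise it is $O(\tau^{1/3}+\tau^{1-2/q})=O(\tau^\alpha)$, because $1-2/q$ equals $\gamma$ for $\gamma<1$ and $1/2$ for $\gamma=1$. ∎

**Proof of (b).** Let $\tau=\log n/(np)$. If $\tau\ge1$, use the zero estimator. Otherwise put $B=n^{1/(q-2)}$, take $\delta=1/(nB^2)$, and clip $\hat\psi$ to $[-B,B]$.

On the event of Lemma 1, clipping adds at most $\int(|\psi|-B)_+^2f$ to the loss. This is $O(p/n)$, by reflection and the bound $\int(\psi-B)_+^2f\le\int_B^\infty m$. The complementary event contributes at most $2\delta(B^2+i(f))\lesssim1/n$ to the risk. The risk is therefore $O(p\Phi(\varepsilon/p)+1/n)$. This is $O(p\Phi(\tau))$, since $\varepsilon/p\asymp\tau$ and $1/n\le p\tau\le p\Phi(\tau)$. ∎

## 5. Lower bounds

Fix a tail mass $v\in(0,1]$, a number of steps $k\ge1$, and a step width $w\in(0,1/k]$. Define two ramps

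$$\rho_\pm(y)=y\pm\frac{\sin2\pi y}{2\pi}\qquad(0\le y\le1),$$

extended by $0$ on the left and by $1$ on the right. Both are nondecreasing and $2$-Lipschitz, and they have the same integral over $[0,1]$. For $\sigma=(\sigma_0,\dots,\sigma_{k-1})\in\{\pm\}^k$, put

$$G_\sigma(y)=\frac1k\sum_{j=0}^{k-1}\rho_{\sigma_j}\Big(\frac{y-j/k}{w}\Big),\qquad \psi_\sigma(x)=G_{-\sigma}(-x-1/v)-G_\sigma(x-1/v).$$

Let $\phi_\sigma(x)=\int_0^x\psi_\sigma$ and $f_\sigma=e^{\phi_\sigma}/Z$, where $Z=\int e^{\phi_\sigma}$. Since $\psi_\sigma$ is nonincreasing, $f_\sigma$ is a continuous log-concave density.

Consider the disjoint symmetric sets $E_j=\{x:|x|-1/v-j/k\in[0,w)\}$. Because the ramps have equal integrals, flipping $\sigma_j$ changes $\phi_\sigma$ only on $E_j$. Because $\phi_{-\sigma}(x)=\phi_\sigma(-x)$, that change is a reflection. Hence $Z$ does not depend on $\sigma$.

The function $\phi_\sigma$ vanishes for $|x|\le1/v$, lies in $[-1,0]$ for $|x|\le1/v+1$, and falls with unit slope beyond that. Each half-line $\{\pm x>1/v\}$ thus contributes at most $2$ to $Z$, and $2/v\le Z\le6/v$. Writing $F_\sigma$ for the distribution function, we obtain

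$$
f_\sigma\le\frac v2,\qquad f_\sigma\ge\frac v{6e}\ \text{ on each }E_j,\qquad |\psi_\sigma|\le\mathbf 1\{F_\sigma\wedge(1-F_\sigma)\le v\},\qquad i(f_\sigma)\le2v.\tag{6}
$$

The next lemma applies the arguments of Assouad and Le Cam. We use the Bretagnolle–Huber inequality $1-\mathrm{TV}^2\ge e^{-\mathrm{KL}}$, and the fact that the two error probabilities of any test sum to at least $1-\mathrm{TV}$ [7, Chapter 2].

**Lemma 5.** *Let $\delta\le1/4$. Suppose that either (i) $nvw^3\le4k^2$, or (ii) $nvw^3\le4k\log(1/\delta)$. Then, for every estimator, there is a $\sigma$ under which the loss is at least $cvw/k$ with probability greater than $\delta$. Here $c>0$ is universal.*

*Proof.* If $\sigma_j\ne\sigma'_j$, direct integration gives

$$\int_{E_j}(\psi_\sigma-\psi_{\sigma'})^2=\frac{w}{\pi^2k^2},\qquad \sup_{E_j}|\phi_\sigma-\phi_{\sigma'}|=\frac{w}{\pi^2k}.$$

Let $\hat\sigma_j$ be the sign whose score is closer to the estimator in $L^2(E_j)$, and let $d$ denote Hamming distance. By (6) and the triangle inequality, the loss is at least

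$$\frac v{6e}\cdot\frac{w}{4\pi^2k^2}\,d(\hat\sigma,\sigma).$$

It suffices to find $\sigma$ with $\Pr_\sigma\{d(\hat\sigma,\sigma)\ge k/8\}>\delta$.

For positive densities, $\mathrm{KL}(f,g)\le\int(f-g)\log(f/g)\le\int(f\vee g)\log^2(f/g)$. Since $\pi^4>64$, it follows that

$$\mathrm{KL}(f_\sigma^{\otimes n},f_{\sigma'}^{\otimes n})\le\frac{nvw^3}{64k^2}\,d(\sigma,\sigma').$$

Under (i), neighbouring hypotheses have $\mathrm{TV}\le1/4$. For uniformly random $\sigma$, each sign is then misidentified with probability at least $3/8$, so $\mathbb E\,d(\hat\sigma,\sigma)\ge3k/8$. As $d\le k$, this forces $\Pr\{d(\hat\sigma,\sigma)\ge k/8\}\ge2/7>\delta$. Some fixed $\sigma$ satisfies the same bound.

Under (ii), any pair $\sigma,-\sigma$ has $1-\mathrm{TV}^2\ge\delta^{1/16}>4\delta(1-\delta)$. The last inequality holds because $4\delta^{15/16}(1-\delta)$ increases on $(0,1/4]$ and is below $1$ at $1/4$. Hence $1-\mathrm{TV}>2\delta$. Since $d(\hat\sigma,\sigma)+d(\hat\sigma,-\sigma)=k$, under one of the two hypotheses the Hamming error is at least $k/2$ with probability greater than $\delta$. ∎

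**Proof of (c).** Keep the normalisation (5), so that $r\ge p$. Put $\tau=\min\{1,\log(1/\delta)/(np)\}$. We use the rescaled densities $af_\sigma(a\,\cdot)$. They have Fisher information at most $2a^2v$, and Lemma 5 gives the lower bound $ca^2vw/k$ for them.

*Class $\mathcal J$.* Take $k=1$, $v\le p$ and $a=\frac12(p/v)^{(1-\gamma)/2}$. By (6), the rescaled densities belong to $\mathcal J$. The lower bound is of order $p(v/p)^\gamma w$. Both choices

$$(v,w)=(p,\tau^{1/3})\qquad\text{and}\qquad(v,w)=(p\tau,1)$$

satisfy (ii). They give $p\tau^{1/3}$ and $p\tau^\gamma$, whose maximum is $p\tau^\alpha$.

*Class $\mathcal F$.* For $w\in(0,1]$, take $v=p$, $a=1/10$ and $k=\lfloor w^{1-\beta}\rfloor$. Then $w\le w^{\beta-1}\le1/k\le2w^{\beta-1}$. Over an interval of length $t$, the function $G_\sigma$ increases by at most

$$\min\{2t/(kw),\ t+2/k,\ 1\}\le5t^{\beta-1},$$

where the three terms are used for $t\le w$, $w\le t\le1$ and $t\ge1$ respectively. So $\psi_\sigma$ has Hölder constant at most $10$, and the rescaled densities belong to $\mathcal F$. The lower bound is of order $pw^\beta$. The choice $w=\min\{1,(np)^{-1/(2\beta+1)}\}$ satisfies (i), and $w=\tau^{1/(\beta+2)}$ satisfies (ii). The larger of the two resulting bounds gives the claim.

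The risk bounds follow by taking $\delta=1/4$ and applying Markov's inequality. ∎

## Appendix. The original kernel estimator also satisfies (a)

We check (1) for the estimator of [1], with a different universal $K$. Sections 3 and 4 then apply unchanged.

**Definition.** Put $\xi=2\varepsilon/9$. For $z\in\mathbb R$ and $h>0$, let $\varphi_0(y)=(1-|y-z|/h)_+$ and $\varphi_1=\mathbf 1_{(z,z+h)}-\mathbf 1_{(z-h,z)}$. Write $P\varphi=\int\varphi\,dP$, and set

$$
\begin{gathered}
N_0=(1-2\xi)P_n\varphi_0+3\xi-\frac{1+4\xi}{n},\qquad N_1=(1-2\xi)P_n\varphi_1,\\
W=3\sqrt{\xi P_n[z-h,z+h]+\xi^2}+\frac{1+4\xi}{n}.
\end{gathered}
$$

If $N_0>W$, let $\ell_{z,h}$ be the minimum of $y_1/(hy_0)$ over $|y_0-N_0|\le W$ and $|y_1-N_1|\le2W$. Otherwise let $\ell_{z,h}=-\infty$.

The lower confidence limit of [1] at $x$ is $\sup\{\ell_{z,h}:z\ge x+h\}$, and the upper limit is its mirror image. Their estimator is the point of the band nearest zero. When the band covers $\psi$, the positive part of the estimator is $\ell(x)=0\vee\sup\{\ell_{z,h}:z\ge x+h\}$.

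**Calibration.** This step follows [1] and is included because their constants are specific. Let $\mathrm{kl}$ be the Bernoulli relative entropy. Call an interval or its complement an arc, and put $V(A)=(1-2/n)P(A)+2/n$. With probability at least $1-\delta$, every arc satisfies

$$P_n(A)\le V(A)\quad\text{or}\quad\mathrm{kl}(P_n(A),V(A))\le\varepsilon.\tag{7}$$

To see this, consider the closed arc running rightwards from $X_i$ to $X_j$, through infinity if necessary, where $i\ne j$. Condition on its endpoints and apply the binomial Chernoff bound to the other $n-2$ points. By joint convexity of $\mathrm{kl}$, adding the two endpoints multiplies the divergence by at most $1-2/n$. So (7) fails for this arc with probability at most $e^{-n\varepsilon}=\delta/n^2$. Take a union bound. Arcs with at most two observations satisfy (7) trivially. Any other arc contains one of the arcs just considered, with the same count and no larger $V$, and so inherits (7).

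For an interval $I$, let $u=P_n(I)$ and let $v$ be the point of $[V(I)-2/n,V(I)]$ nearest $u$. Applying (7) to $I$ and its complement gives $\mathrm{kl}(u,v)\le\varepsilon$. If $u\ne v$, put $y_t=v+t(u-v)$. Taylor's formula and Jensen's inequality give

$$\mathrm{kl}(u,v)=\int_0^1\frac{(u-v)^2(1-t)}{y_t(1-y_t)}\,dt\ge\frac{(u-v)^2}{2y_{1/3}(1-y_{1/3})}.$$

In all cases, then, $(u-v)^2\le\xi(u+2v)(3-u-2v)$. This implies $u\le2v+24\xi$. Solving the quadratic in $v$ also gives

$$|(1+4\xi)v-(1-2\xi)u-3\xi|\le3\sqrt{\xi u+\xi^2}.$$

Let $c_*=(1+4\xi)(1-2/n)\ge1/3$. The function $\varphi_0$ is an average of indicators of subintervals of $[z-h,z+h]$, and $\varphi_1$ is a difference of two such indicators. Hence, for all $z$ and $h$,

$$|c_*P\varphi_0-N_0|\le W,\qquad|c_*P\varphi_1-N_1|\le2W,\qquad W\lesssim\sqrt{\varepsilon P[z-h,z+h]}+\varepsilon.\tag{8}$$

**Verification of (1).** Integration by parts gives $P\varphi_1=h\int\varphi_0\psi f$. By (8), $\ell_{z,h}\le\psi(x)$ whenever $z-h\ge x$. Together with its mirror image, this shows that the band covers $\psi$. It also proves the first part of (1).

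For the second part, take $z=x+h$ and $s=\psi(x+2h)$, and suppose that $\lambda=s-\ell(x)>0$. Put $T=c_*P\varphi_0$, so that $c_*P\varphi_1\ge shT$. If $N_0\le W$, then $T\le2W$. Otherwise, (8) and $\ell_{z,h}\le\ell(x)$ give $shT-4W\le\ell(x)h(T+2W)$. In either case,

$$\lambda h\le4(1+sh)\,W/T.$$

Let $g=f(z+h/2)$. The density increases on $[z-h,z+h]$, so $T\ge hg/24$ and $g\ge f(z)$. Log-concavity gives $P[z-h,z+h]\le2hf(z+h)\le2hg^2/f(z)$. By (8),

$$W/T\lesssim\theta+\theta^2,\qquad\text{where }\theta=\sqrt{\varepsilon/(hf(z))}.$$

Since also $\lambda\le s$ and $f(z)\ge e^{sh}f(x)$,

$$\lambda h\lesssim(1+sh)\min\{1,\theta+\theta^2\}\le2(1+sh)\theta\le4\sqrt{\frac{\varepsilon}{hf(x)}}.$$

This is (1) with $t=2h$. ∎

## References

1. R. M. Lewis, O. Y. Feng, H. W. J. Reeve, M. Xu and R. J. Samworth. *Learning the score under shape constraints.* arXiv:2512.14624, 2025.
2. T. Ma, K. A. Verchand and R. J. Samworth. *High-probability minimax lower bounds.* arXiv preprint, 2024.
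3. L. Dümbgen. Optimal confidence bands for shape-restricted curves. *Bernoulli* 9 (2003), 423–449.
4. G. Walther, A. Ali, X. Shen and S. Boyd. *Confidence bands for a log-concave density.* arXiv:2011.03668, 2020.
5. S. Compton and G. Valiant. *Attainability of two-point testing rates for finite-sample location estimation.* arXiv:2502.05730, 2025.
6. P. Groeneboom. Estimating a monotone density. In *Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer*, Vol. II, 1985, 539–555.
7. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
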